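# Conformal symmetry breaking differential operators for arbitrary vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we classify and construct all homomorphisms from a generalized Verma module of $\mathfrak{so}(n+1)$ to one of $\mathfrak{so}(n+2)$, both induced from the conformal parabolic subalgebra. The inducing representations and the parameters are arbitrary. Equivalently, we find all conformally covariant differential operators between irreducible homogeneous bundles on $S^n$ and $S^{n-1}$. The multiplicity is at most two, and it equals two on an explicit set, which is nonempty for every $n$. We also decompose the restriction of every such generalized Verma module into indecomposable summands.

## 1. Introduction

### 1.1. The problem

Let $n\ge3$, $d=n-1$, $r=\lfloor n/2\rfloor$, $\ell=\lfloor d/2\rfloor$ and $\mathbb N=\{0,1,\dots\}$. The Lie algebra $\mathfrak g=\mathfrak{so}(n+2,\mathbb C)$ is spanned by $H$, $X_{jk}$, $\xi_j$, $\eta_j$ with $1\le j,k\le n$. Here $X_{jk}=E_{jk}-E_{kj}\in\mathfrak{so}(n)$ commutes with $H$. The $\xi_j$ and the $\eta_j$ span two abelian subalgebras, each a standard $\mathfrak{so}(n)$-module, and
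$$[H,\xi_j]=-\xi_j,\qquad [H,\eta_j]=\eta_j,\qquad [\eta_j,\xi_k]=\delta_{jk}H+X_{jk}.$$
Let $\mathfrak p$ be the span of $H$, the $X_{jk}$ and the $\eta_j$. Using only indices $\le d$ defines $\mathfrak g'\supset\mathfrak p'$. Put $\mathfrak l'=\mathfrak{so}(d)\oplus\mathbb CH$ and $\mathfrak n'=\langle\xi_1,\dots,\xi_d\rangle$.

Let $(\sigma,V)$ and $W$ be irreducible representations of $\mathrm{Spin}(n)$ and $\mathrm{Spin}(d)$, with highest weights $(v_j)$ and $(w_j)$. For $\lambda,\nu\in\mathbb C$ put
$$M(V,\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}(V\otimes\mathbb C_\lambda),\qquad \Delta(W,\nu)=U(\mathfrak g')\otimes_{U(\mathfrak p')}(W\otimes\mathbb C_\nu),$$
where $H$ acts on $\mathbb C_\lambda$ by $\lambda$.

Kobayashi, Ørsted, Somberg and Souček [KOSS, Problems A and B] asked for all $\mathfrak g'$-homomorphisms $\Delta(W,\nu)\to M(V,\lambda)$, and for the structure of $M(V,\lambda)|_{\mathfrak g'}$. By [KOSS, Theorem 2.4], these homomorphisms correspond bijectively to $\mathrm{Spin}_0(n,1)$-equivariant differential operators from the bundle on $S^n$ with fibre $(V\otimes\mathbb C_\lambda)^*$ to the bundle on $S^{n-1}$ with fibre $(W\otimes\mathbb C_\nu)^*$. The algebraic problem is the same for every signature.

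### 1.2. Previous results

- For trivial $V$, both problems are solved in [KOSS, Theorems 4.2 and 4.10], extending Juhl [J]. For the spin representation, [KOSS] constructs operators and proves that there are no others for generic $\lambda$.
- For general $V$, the branching law in the Grothendieck group is due to Kobayashi [K1].
- When $V$ and $W$ are both exterior powers, the operators were classified by Kobayashi–Kubo–Pevzner [KKP] and Fischmann–Juhl–Somberg [FJS].
- For general $V$ and $W$, Kobayashi–Speh [KS] proved existence and generic uniqueness theorems when $W\subset V$. Operators with $W\not\subset V$ are examples of their *sporadic* operators.
- For $n=3$, $V$ of integer spin $s$ and $W$ of weight $w$, Pérez-Valdés [P1–P3] solved the case $|w|\ge s$. The case $|w|<s$, $s\ge2$ is listed as open in [P3].
- For $n=2$, excluded here, Kobayashi–Pevzner [KP] found multiplicity two for Rankin–Cohen brackets.
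- Kobayashi [K2] recently proved that branching multiplicities for orthogonal pairs are constant on regions defined by the interleaving of infinitesimal characters. That theorem does not give their values.

We solve both problems for all $n\ge3$ and all $V,W,\lambda,\nu$.

### 1.3. Results

We label modules by their $\rho$-shifted highest weights, called *parameters*:
$$x=(x_0;x_1,\dots,x_r),\qquad x_0=\lambda+\tfrac n2,\quad x_j=v_j+\tfrac n2-j,$$
$$y=(y_0;y_1,\dots,y_\ell),\qquad y_0=\nu+\tfrac d2,\quad y_j=w_j+\tfrac d2-j.$$
Write $M(x)$ and $\Delta(y)$ for the two modules, and put
$$E_y=W\otimes\mathbb C_\nu,\qquad m(x,y)=\dim\operatorname{Hom}_{\mathfrak g'}(\Delta(y),M(x)).$$
"Conjugate" will mean conjugate under the Weyl group.

Call $x$ *regular* if it has the infinitesimal character of a finite-dimensional simple $\mathfrak g$-module $F_x$. This means that $x_0\in x_1+\mathbb Z$, that $|x_0|,\dots,|x_r|$ are distinct, and that $x_0\ne0$ if $n$ is odd. For regular $x$, let $i=\#\{j:|x_j|>|x_0|\}$ and put
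$$\deg x=i\ \text{ if }x_0\ge0,\qquad \deg x=n-i\ \text{ if }x_0<0 .$$
This is the position of $M(x)$ in the BGG resolution of $F_x$. Define regularity of $y$, the $\mathfrak g'$-module $F'_y$ and $\deg y$ in the same way, with $d$ in place of $n$.

Define $\alpha(x,y),\beta(x,y)\in\{0,1\}$ by
$$\alpha=1\iff W\subset V\ \text{ and }\ \lambda-\nu\in\mathbb N,$$
$$\beta=1\iff x,y\text{ are regular},\quad F'_y\subset F_x,\quad\text{and}\quad \deg y=\deg x+1 .$$
Both inclusions are given by the interlacing inequalities recalled in (F1) below.

**Theorem 1 (multiplicities).** *For all $x$ and $y$,*
$$m(x,y)=\alpha(x,y)+\beta(x,y).$$
*Nonzero homomorphisms with $W\not\subset V$ exist exactly when $\beta=1$ and $\deg x\neq\ell$. The multiplicity is two exactly when $\beta=1$ and $\deg x=\ell$. Explicitly, the latter means that $W\subset V$, $x_0\in x_1+\mathbb Z$, $y_0\in y_1+\mathbb Z$, and*
$$y_\ell>x_0>-y_0>|x_{\ell+1}|\quad(n\text{ even}),\qquad x_\ell>-y_0>x_0>|y_\ell|\quad(n\text{ odd}).$$

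To construct the homomorphisms, put $z=\xi_n$ and identify $M(V,\lambda)$ with $\mathbb C[\xi_1,\dots,\xi_d,z]\otimes V$. Let
$$A=\sum_{j\le d}\xi_j\,\sigma(X_{jn}),\qquad Q=\sum_{j\le d}\xi_j^2,\qquad \Omega_0=-\sum_{j<k\le d}X_{jk}^2 .$$
The element $\Omega_0$ acts on $W$ by $c_W=\sum_j w_j(w_j+d-2j)$.

Suppose $\alpha(x,y)=1$ and fix $b=\lambda-\nu$. Treat $\lambda$ temporarily as a variable, with $\nu=\lambda-b$. Let $\Psi_{-1}=0$, let $\Psi_0:W\to V$ be the inclusion, and define
$$\bigl(k(2\nu+d+k)+\sigma(\Omega_0)-c_W\bigr)\Psi_k=-2A\Psi_{k-1}-Q\Psi_{k-2},\qquad \Psi=\sum_{k=0}^b\frac{z^{b-k}}{(b-k)!}\Psi_k. \tag{1}$$
The operator on the left is a scalar on each $\mathfrak{so}(d)$-constituent of $V$, so $\Psi$ is an explicit rational function of $\lambda$. For trivial $V$, (1) is the recursion for the coefficients of a Gegenbauer polynomial. Let $\psi_{x,y}$ be the first nonzero Laurent coefficient of $\Psi$ at the given value of $\lambda$.

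Write $\delta$ for a component of a differential in a BGG resolution (see (F3)).

**Theorem 2 (generators).** *If $\alpha(x,y)=1$, then $\psi_{x,y}$ extends to a nonzero homomorphism $\Delta(y)\to M(x)$. When $m(x,y)\neq 0$, a basis of $\operatorname{Hom}_{\mathfrak g'}(\Delta(y),M(x))$ is given as follows.*

1. *If $\beta=0$, take $\psi_{x,y}$.*
2. *If $\beta=1$, $n$ is even and $\deg x=\ell$, take the two maps $\delta\circ\psi_{x',y}$, where $x'$ is conjugate to $x$ and has degree $n/2$.*
3. *In all other cases with $\beta=1$, take the maps $\psi_{x,y'}\circ\delta$, where $y'$ is conjugate to $y$ and $\deg y'=\deg x$.*

*In case 3, $\delta$ is given by the embedding $W\hookrightarrow S^k(\mathbb C^d)\otimes W'$, $k=y'_0-y_0$, which is unique up to a scalar. The analogous statement for $\mathfrak{so}(n)$ holds in case 2.*

For an infinitesimal character $\chi$ of $\mathfrak g'$, let $X_\chi$ denote the generalized $\chi$-eigenspace of a $\mathfrak g'$-module $X$. Then $M(x)=\bigoplus_\chi M(x)_\chi$. A *Verma flag* is a finite filtration with quotients of the form $\Delta(y)$. We also use "flag" for the set of these $y$. Put
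$$\bar y=(-y_0;y_1,\dots,y_{\ell-1},(-1)^{n}y_\ell).$$

**Theorem 3 (branching law).** *Each $M(x)_\chi$ has a Verma flag of length at most four. It contains, once each, the $y$ of infinitesimal character $\chi$ with $\alpha(x,y)=1$. Suppose $M(x)_\chi\neq0$.*

1. *Let $\chi$ be non-regular. Then the flag is a single parameter or a pair $\{y,\bar y\}$ with $y_0\ge0$. In the second case $M(x)_\chi$ is an indecomposable extension*
$$0\to\Delta(y)\to M(x)_\chi\to\Delta(\bar y)\to0$$
*if $y_0>0$ and $y_0-y_1\in\frac d2+\mathbb Z$. Otherwise it is $\Delta(y)\oplus\Delta(\bar y)$.*
2. *Let $\chi$ be regular. Then $M(x)_\chi$ is indecomposable, unless $n$ is even and its flag contains a $y$ with $y_0>|x_r|$. In that case it is the sum of two indecomposable modules, whose flags consist of the $y$ with $y_0>0$ and with $y_0<0$ respectively.*

**Example.** Let $n=3$, let $V$ have spin $s$, and let $W$ have weight $w\in s+\mathbb Z$.

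For $|w|>s$, Theorem 1 gives $m=1$ if $\lambda,\nu\in s+\mathbb Z$, $\lambda\ge|w|-1$ and $|\nu+1|\le s$, and $m=0$ otherwise. This recovers the classification in [P3], where $\lambda$ and $\nu$ have the opposite signs.

For $|w|\le s$, we have $m\neq0$ exactly when $\lambda-\nu\in\mathbb N$. Moreover $m=2$ exactly when
$$\lambda,\nu\in s+\mathbb Z,\qquad |w|+1\le\lambda+2\le-\nu-1\le s .$$
For $s=1$ the two operators are the curl and the divergence of the restriction of a 1-form, and a reflection distinguishes them. For $w\ne0$, Frobenius reciprocity shows that the multiplicity remains two when $SO(2)$ is replaced by $O(2)$. For instance, $(s,w,\lambda,\nu)=(2,1,0,-3)$ gives two third-order operators from trace-free symmetric 2-tensors on $S^3$ to weighted 1-forms on $S^2$.

### 1.4. Method

The main step is to show that $M(x)_\chi$ is self-dual, except when $x$ and $\chi$ come from a pair $F'\subset F$ of finite-dimensional modules. Self-duality gives $m=\alpha$ at once. The exceptional components form a resolution of $F'$, and we control them with Kostant's theorem.

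Several tools are borrowed. The polynomial model is the F-method of [KOSS]. Self-dual modules with Verma flags go back to [CI]. Our map $\partial_z$ is dual to multiplication by the normal coordinate, as used by Clerc [C]. Casimir operators are used to construct invariant operators in [CS], and taking leading coefficients of a meromorphic family is a standard device, used in [KS].

## 2. Quoted facts

Write $L(x)$ and $L'(y)$ for the simple quotients of $M(x)$ and $\Delta(y)$.

**(F1) Classical branching.** The restriction $V|_{\mathfrak{so}(d)}$ is multiplicity free. It contains $W$ if and only if $y_1\in x_1+\frac12+\mathbb Z$ and
$$|x_1|>|y_1|>|x_2|>|y_2|>\cdots .$$
The same rule, applied to $\rho$-shifted highest weights, describes $F'\subset F$.

**(F2) Parabolic category $\mathcal O$** [H, Chapters 1, 3, 9].

- Objects have finite length, and $\operatorname{End}\Delta(y)=\mathbb C$.
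- An extension $0\to\Delta(y')\to X\to\Delta(y)\to0$ in $\mathcal O$ splits unless $y'-y$ is a nonzero sum of positive roots.
- A direct summand of a module with a Verma flag has a Verma flag.
- The projective cover of $L'(y)$ has a Verma flag with top quotient $\Delta(y)$, in which $\Delta(y')$ occurs $[\Delta(y'):L'(y)]$ times.

**(F3) BGG resolution and Kostant's theorem** [L, Ko]. Let $F'$ be a finite-dimensional simple $\mathfrak g'$-module. Let $\Delta^q$ be the direct sum of the $\Delta(y)$ with $F'_y=F'$ and $\deg y=q$. For $0\le q\le d$ it has one summand, except that it has two when $q=d/2$. For other $q$ it is zero. There is an exact sequence
$$0\to\Delta^d\to\dots\to\Delta^0\to F'\to0,$$
and every component $\delta$ of every differential is nonzero. Also $H_q(\mathfrak n',F')$ is the sum of the corresponding $E_y$ of degree $q$. Likewise, a finite-dimensional simple $\mathfrak g$-module $F$ has a resolution $0\to B_n\to\dots\to B_0\to F\to0$.

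**(F4) Odd orthogonal algebras** [BC; STV, §4]. If $d$ is odd, the image of each differential in $\Delta^\bullet$ is simple. Thus the composition factors of $\Delta^q$ are the simple quotients of $\Delta^q$ and $\Delta^{q+1}$, once each. The same holds for $B_\bullet$ if $n$ is odd.

**(F5) Operators $\Delta(\bar y)\to\Delta(y)$** [BC, ES]. Let $y_0>0$. For non-regular $y$, a nonzero homomorphism $\Delta(\bar y)\to\Delta(y)$ exists if and only if $y_0-y_1\in\frac d2+\mathbb Z$. One also exists if $d$ is even and $y$ is regular of degree $<\ell$.

Fact (F5) is used only for Theorem 3.

## 3. The polynomial model

Let $\mathcal E=\sum_{k\le n}\xi_k\partial_k$. The commutation relations show that on $M(V,\lambda)$
$$\eta_j=\tfrac12\xi_j\sum_{k\le n}\partial_k^2+(\lambda-\mathcal E)\partial_j+\sum_{k\le n}\sigma(X_{jk})\partial_k. \tag{2}$$

Let $M^{\le b}$ consist of the polynomials of degree at most $b$ in $z$. By (2) it is a $\mathfrak g'$-submodule, and
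$$M^{\le b}/M^{\le b-1}\cong\bigoplus_{W\subset V}\Delta(W,\lambda-b).$$
Only finitely many $y$ have a given infinitesimal character. Hence $M(x)_\chi$ has the flag described in Theorem 3. The filtration lists its members in order of decreasing $y_0$, starting with the submodule. Note that $\lambda-\nu\in\mathbb N$ means $x_0-y_0\in\frac12+\mathbb N$.

**Lemma 4.** *For $k\in\mathbb N$, the module $M(V,\lambda-k)_\chi$ is the quotient of $M(V,\lambda)_\chi$ by the submodule generated by the $H$-eigenspaces with eigenvalues $\lambda,\dots,\lambda-k+1$. In particular, the two modules are isomorphic if their flags coincide.*

*Proof.* By (2), $\partial_z^k:M(V,\lambda)\to M(V,\lambda-k)$ is a surjective $\mathfrak g'$-homomorphism. Its kernel $M^{\le k-1}$ is generated by the stated eigenspaces. Now take $\chi$-components. ∎

**Lemma 5.** *If $\alpha(x,y)=1$, then $\psi_{x,y}$ extends to a nonzero homomorphism. Hence $m\ge\alpha$.*

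*Proof.* The Casimir element of $\mathfrak g'$ is $\Omega=H(H+d)+\Omega_0+2\sum_{j\le d}\xi_j\eta_j$. On $M(V,\lambda)$ it acts as
$$\Omega=(\lambda-z\partial_z)(\lambda-z\partial_z+d)+\sigma(\Omega_0)+2A\partial_z+Q\partial_z^2 .$$
Indeed, this holds on $\mathbb C[z]\otimes V$ by (2), and both sides commute with $\xi_1,\dots,\xi_d$. So (1) says that $\Omega\Psi=c\Psi$, where $c=\nu(\nu+d)+c_W$. The map $\Psi:E_y\to M(V,\lambda)$ is $\mathfrak l'$-equivariant and homogeneous of degree $b$.

Let $\lambda$ be irrational. For $1\le k\le b$, the operator $\Omega-c$ acts on $M^{\le b-k}/M^{\le b-k-1}$ by the operator on the left of (1), which is invertible. Thus $\Omega-c$ is injective on $M^{\le b-1}$. For $j\le d$, the image of $\eta_j\Psi$ lies in $M^{\le b-1}$ and is killed by $\Omega-c$. Hence $\eta_j\Psi=0$.

This is then an identity of rational functions of $\lambda$. Since $\eta_j$ is polynomial in $\lambda$, the identity passes to the first nonzero Laurent coefficient at any point. ∎

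Next we introduce duality. The formulas
$$H\mapsto H,\quad \xi_j\mapsto(-1)^j\eta_j,\quad \eta_j\mapsto(-1)^j\xi_j,\quad X_{jk}\mapsto-(-1)^{j+k}X_{jk}$$
define an anti-involution of $\mathfrak g$ that preserves $\mathfrak g'$. It fixes $H,X_{12},X_{34},\dots$, and therefore fixes the Cartan subalgebras of both algebras pointwise.

Let $X$ be a direct sum of finite-dimensional $H$-eigenspaces. Let $X^\vee$ be its graded dual, made into a module by this anti-involution. This is the usual duality of category $\mathcal O$ for both $\mathfrak g$ and $\mathfrak g'$ [H, §3.2], and it commutes with restriction. It preserves formal characters, infinitesimal characters and simple highest weight modules. Consequently
$$L(x)_\chi\ \text{ is self-dual for all } x \text{ and }\chi. \tag{3}$$

Let $\mu_y(X)$ be the multiplicity of $E_y$ in $X/\mathfrak n'X$. The vectors of $X^\vee$ killed by $\eta_1,\dots,\eta_d$ form the dual of $X/\mathfrak n'X$. Therefore
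$$\dim\operatorname{Hom}_{\mathfrak g'}(\Delta(y),X)=\mu_y(X)\qquad\text{if }X\cong X^\vee. \tag{4}$$
A module $X$ with a Verma flag is free over $U(\mathfrak n')$, and $\mu_y(X)$ is the multiplicity of $y$ in its flag.

## 4. Self-duality

We need two combinatorial lemmas.

**Lemma 6.** *Let $x$ be non-regular, and let $x'$ be a conjugate parameter with $x_1'\in x_1+\mathbb Z$. Then $x'_0=\pm x_0$ and $|x'_j|=|x_j|$ for $j\ge1$. Under the same hypotheses on $y$ and $y'$, we have $y'\in\{y,\bar y\}$.*

*Proof.* The parameter $x'$ is a signed permutation of $x$. The numbers $|x'_1|>\dots>|x'_r|$ are distinct, lie in $x_1+\mathbb Z$, and are nonzero if $n$ is odd.

Since $x$ is non-regular, either $x_0\notin x_1+\mathbb Z$, or $|x_0|$ is repeated, or $x_0=0$ with $n$ odd. In each case an entry $\pm x_0$ must occupy position $0$ of $x'$. The other absolute values are then determined.

The same argument applies to $y$. For even $d$ the product of the coordinates is Weyl invariant, which leaves only $y$ and $\bar y$. ∎

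Now let $\chi$ be the infinitesimal character of a finite-dimensional simple module $F'$. Let $a_0>\dots>a_\ell\ge0$ be the absolute values of its coordinates. A parameter of character $\chi$ has degree $k$ if $y_0=a_k$, and degree $d-k$ if $y_0=-a_k$. With the conventions $a_{-1}=+\infty$ and $a_{\ell+1}=-\infty$, define the $r+1$ *slots*
$$J_k=(a_k,a_{k-1}),\qquad 0\le k\le r .$$

**Lemma 7.** *Let the coordinates of $x$ lie in $a_0+\frac12+\mathbb Z$, and let $y$ have character $\chi$.*

1. *$x$ is regular with $F'\subset F_x$ if and only if each slot contains one of $|x_0|,\dots,|x_r|$.*
2. *$W\subset V$ if and only if $|x_1|,\dots,|x_r|$ occupy $r$ different slots and $|y_0|$ is an endpoint of the remaining slot.*

*Proof.* Part 1 restates (F1). For part 2, let $|y_0|=a_k$. If $k<r$, deleting $a_k$ merges $J_k$ and $J_{k+1}$. Then (F1) requires exactly one of $|x_1|,\dots,|x_r|$ in each of the $r$ resulting intervals. If $k=r$, which forces $n$ to be odd, (F1) requires one in each of $J_0,\dots,J_{r-1}$. ∎

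Suppose $M(x)_\chi\ne0$. Then the integrality hypothesis of Lemma 7 holds, and $V$ determines an *empty slot* $J_i$. The flag of $M(x)_\chi$ consists of the $y$ of character $\chi$ with
$$|y_0|\in\{a_{i-1},a_i\}\quad\text{and}\quad y_0<x_0. \tag{5}$$
There are at most four of these. For non-regular $\chi$, Lemma 6 shows that the flag is contained in a set $\{y,\bar y\}$. This proves the assertions about flags in Theorem 3.

Call the pair $(x,\chi)$ *exceptional* if $x$ is regular and $\chi$ is the infinitesimal character of a constituent $F'$ of $F_x$.

**Proposition 8.** *If $(x,\chi)$ is not exceptional, then $M(x)_\chi$ is self-dual.*

*Proof.* Assume $M(x)_\chi\ne0$. Say that $x'$ is *below* $x$ if it is conjugate to $x$, $x'_1\in x_1+\mathbb Z$, and $x_0-x'_0$ is a positive integer. Every composition factor of the maximal proper submodule of $M(x)$ is an $L(x')$ with $x'$ below $x$.

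If $M(x')_\chi=0$ for all $x'$ below $x$, then $M(x)_\chi\cong L(x)_\chi$, and (3) finishes the proof. By Lemma 4, we may first move $x_0$ by any integer that leaves the flag unchanged.

If $2x_0\notin\mathbb Z$, nothing is below $x$, by Lemma 6. So assume $2x_0\in\mathbb Z$. Let $S$ be the set of $y$ of character $\chi$ with $W\subset V$ and $y_0\in x_0+\frac12+\mathbb Z$. The flag is $\{y\in S:y_0<x_0\}$. We claim:

> $(*)$ If $x$ is non-regular and no $y\in S$ has $y_0<-x_0$, then $M(x)_\chi$ is self-dual.

Indeed, let $x'$ be below $x$. By Lemma 6 and (F1), $x'_0=-x_0$, and $V'$ has the same restriction to $\mathfrak{so}(d)$ as $V$. So the flag of $M(x')_\chi$ is empty.

*Case A: $\chi$ is non-regular.* Then $S=\{y,\bar y\}$ with $y_0\ge0$.

- If $x_0<y_0$, then $M(x)_\chi=\Delta(\bar y)$. It is simple by Lemma 6, hence self-dual.
- If $x_0>y_0$ and $x$ is non-regular, apply $(*)$.
- If $x_0>y_0$ and $x$ is regular, then $y_0\in y_1+\mathbb Z$. As $y$ is non-regular, $y_0\in\{0,|y_1|,\dots,|y_\ell|\}$, so $y_0<x_1$. Move $x_0$ to $x_1$ and apply $(*)$.

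*Case B: $\chi$ is regular.* Let $J_i$ be the empty slot. By Lemma 7(1), $|x_0|\notin J_i$.

Suppose first that $|x_0|>a_{i-1}$. Then $i\ge1$, so $x_1\in J_0$. Since the flag is nonempty, (5) shows that $x_0>a_{i-1}$ and that the flag is all of $S$. Move $x_0$ to $x_1$ and apply $(*)$.

Suppose next that $|x_0|<a_i$. Move $x_0$ to $\frac12-a_i$. This preserves the flag, and still no coordinate of $x$ has absolute value in $J_i$. Assume that $x'$ is below $x$ and $M(x')_\chi\ne0$. No coordinate of $x'$ has absolute value in $J_i$, so $J_i$ is also the empty slot of $V'$. By (5), $x'_0>-a_{i-1}$. On the other hand $x'_0\le x_0-1<-a_i$. Hence $|x'_0|\in J_i$, a contradiction. ∎

## 5. Proof of Theorems 1 and 2

Let $\chi$ be the infinitesimal character of $y$. Every homomorphism $\Delta(y)\to M(x)$ lands in $M(x)_\chi$. If $(x,\chi)$ is not exceptional, then $\beta=0$, and Proposition 8 and (4) give $m=\alpha$.

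So assume $F'=F'_y\subset F=F_x$, and put $p=\deg x$, $q=\deg y$. The empty slot is $J_i$ with $i=\min(p,n-p)$, and it contains $|x_0|$.

If $p\le\ell$, then $x_0>0$, and (5) allows $y_0\in\{a_p,-a_p,-a_{p-1}\}$. If $p>\ell$, it allows only $y_0=-a_{i-1}$, which has degree $p$. Write $[\,\cdot\,]$ for the truth value of a condition. We obtain
$$\alpha=[q=p]+[p\le\ell,\ q=n-p]+[2p<d,\ q=d-p],\qquad \beta=[q=p+1]. \tag{6}$$
Thus $\alpha=\beta=1$ exactly when $p=\ell$ and $q=\ell+1$. By Lemma 7 this is equivalent to the explicit inequalities in Theorem 1.

Put $C_k=(B_k)_\chi$. By (F1), $F_\chi=F'$, so
$$0\to C_n\to\dots\to C_0\to F'\to0 \tag{7}$$
is exact.

### Lower bound

The flag members of degree $p$ have larger $y_0$ than the others, so they form a submodule of $M(x)_\chi$. We claim that it is isomorphic to $\Delta^p$.

This needs proof only for $n$ odd and $p=\ell$, when there are two such members $y^\pm$. Their difference is $2(a_\ell,0,\dots,0,\pm a_{\ell-1})$. Its pairings with the dominant weights $(1,\dots,1,1)$ and $(1,\dots,1,-1)$ have opposite signs. So neither this difference nor its negative is a sum of positive roots, and the extension splits by (F2).

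Composing a map $\delta$ with the inclusion $\Delta^p\subset M(x)$ now gives $m\ge\beta$. Lemma 5 gives $m\ge\alpha$. It remains to show $m\ge2$ when $p=\ell$ and $q=\ell+1$.

- If $n$ is odd, the two maps $\delta:\Delta(y)\to\Delta(y^\pm)\subset\Delta^\ell$ are independent.
- If $n$ is even, then $C_{\ell+1}\cong\Delta(y)\oplus\Delta(y)$ by (6). The kernel of $C_{\ell+1}\to C_\ell=M(x)_\chi$ is a quotient of $C_{\ell+2}\cong\Delta^{\ell+2}$, whose $H$-eigenvalues are all less than $\nu$. So the two inclusions of $\Delta(y)$ give independent maps into $C_\ell$.

### Upper bound for even $n$

Here $d$ is odd, and (F4) gives
$$\dim\operatorname{Hom}(\Delta(y),\Delta^p)\le[\Delta^p:L'(y)]=[q=p]+[q=p+1].$$
If $p>\ell$, then $M(x)_\chi=\Delta^p$ and we are done.

Let $p\le\ell$. By Lemma 4, $T=M(x)_\chi/\Delta^p$ is the $\chi$-component obtained by lowering $x_0$ to $a_p-\frac12\ge0$. The slot $J_p$ is then unoccupied, so $T$ is self-dual by Lemma 7(1) and Proposition 8. By (4),
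$$\dim\operatorname{Hom}(\Delta(y),T)=[q=n-p]+[q=d-p].$$
Adding the two estimates and comparing with (6) gives $m\le\alpha+\beta$.

### Upper bound for odd $n$

Here $M(x)_\chi=C_p$. Put $Z_k=\operatorname{coker}(C_{k+1}\to C_k)$, with $Z_{n+1}=0$. By (F4), $Z_k$ is the $\chi$-component of the simple quotient of $B_k$, so it is self-dual by (3). Put $h_k=\mu_y(Z_k)$. The exact sequence $0\to Z_{p+1}\to C_p\to Z_p\to0$ and (4) give
$$m\le h_p+h_{p+1}.$$

Put $\overline C_k=C_k/\mathfrak n'C_k$. Then $h_k$ is the multiplicity of $E_y$ in the cokernel of $\overline C_{k+1}\to\overline C_k$. In particular $h_k\le\mu_y(C_k)$, which is given by the formula for $\alpha$ in (6) with $p$ replaced by $k$.

We claim that $h_k=0$ when $k<\ell$ and $q=d-k$. The sequence (7) is a free $U(\mathfrak n')$-resolution, so $\overline C_\bullet$ computes $H_\bullet(\mathfrak n',F')$. Since $q\ne k$, Kostant's theorem shows that $E_y$ does not occur in the homology in degree $k$. By (6), it does not occur in $\overline C_{k-1}$ either. Hence the $E_y$-isotypic part of $\overline C_k$ lies in the image of $\overline C_{k+1}$. This proves the claim.

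It follows that $h_k\le[q=k]+[k\le\ell,\ q=n-k]$ for all $k$. Therefore
$$m\le[q=p]+[p\le\ell,\ q=n-p]+[q=p+1]+[p<\ell,\ q=d-p]=\alpha+\beta .$$

This proves $m=\alpha+\beta$. Comparing $H$-eigenvalues shows that $m\neq0$ forces $\lambda-\nu\in\mathbb N$, so the assertion about $W\not\subset V$ follows as well. Theorem 1 is proved. ∎

### The generators

Case 1 of Theorem 2 follows from Lemma 5 and Theorem 1.

In cases 2 and 3, $\psi_{x',y}$ and $\psi_{x,y'}$ connect parameters of equal degree, where the multiplicity is one. They are therefore nonzero multiples of the inclusions used in the lower bound. So the listed maps are the independent maps constructed there, and by Theorem 1 they form a basis.

Finally, none of the maps $\delta$ used is the middle map in the resolution for an odd orthogonal algebra. Its two parameters are therefore related by the reflection in a root $e_0\pm e_j$, and they differ by $k(e_0\pm e_j)$, where $k$ is the polynomial degree of $\delta$.

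The tensor product of $\mathbb C^d$ with a simple $\mathfrak{so}(d)$-module is multiplicity free, and its highest weights differ from the given one by $0$ or by some $\pm e_t$. There is only one way to change a highest weight by $\pm ke_j$ in $k$ such steps. Hence $W$ occurs at most once in $(\mathbb C^d)^{\otimes k}\otimes W'$, which determines $\delta$ up to a scalar. The same argument applies to $\mathfrak{so}(n)$. ∎

## 6. Proof of Theorem 3

The flag of $M_\chi=M(x)_\chi$ is multiplicity free. By (F2) and the Krull–Schmidt theorem, the indecomposable summands partition it. Call two members *linked* if they belong to the same summand. We use two rules.

**(R1)** *Members linked in $M(V,\lambda-k)_\chi$, $k\in\mathbb N$, are linked in $M(V,\lambda)_\chi$.*

Indeed, by Lemma 4 any decomposition of the larger module descends to the quotient, and $\mu_y$ cannot increase on passing to a quotient.

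**(R2)** *Suppose $M_\chi$ is self-dual, $y$ has maximal $y_0$ in the flag, and $\operatorname{Hom}(\Delta(y'),\Delta(y))\ne0$. Then $y'$ is in the flag and is linked to $y$.*

Indeed, the indecomposable summands have distinct formal characters, so each is self-dual. The summand $X$ whose flag contains $y$ has $\Delta(y)$ as a submodule. By (4), $\mu_{y'}(X)\ge1$.

### Non-regular $\chi$

Let the flag be a pair $\{y,\bar y\}$. If $y_0=0$, both members lie in the same quotient $M^{\le b}/M^{\le b-1}$, and $M_\chi$ is their direct sum.

Let $y_0>0$. If $y_0-y_1\in\frac d2+\mathbb Z$, the two members are linked by Proposition 8, (F5) and (R2). Otherwise, (F5) shows that the nonzero map $\Delta(\bar y)\to M_\chi$ of Lemma 5 does not land in $\Delta(y)$. Since $\operatorname{End}\Delta(\bar y)=\mathbb C$, a multiple of this map splits the extension.

### Regular $\chi$

Let $J_i$ be the empty slot. We may assume that the flag has at least two members. By (5), one of the following five cases occurs.

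**(a) Either $1\le i\le\ell$ and $|x_0|<a_i$, or $i=\ell+1$ and $x_0>a_\ell$.** The module is self-dual, and its flag has two members, of consecutive degrees. They are linked by (F3) and (R2).

**(b) $n$ is even, $i\le\ell$ and $x_0>a_i$.** This is exactly the case in which $n$ is even and some member has $y_0>|x_r|$. The members with $y_0>0$ form a submodule $X^+$. Put $T=M_\chi/X^+$.

If $i=0$, then $X^+=\Delta^0$ and $T=\Delta^d$. Since $d\ge3$, (F4) gives $\operatorname{Hom}(\Delta^d,\Delta^0)=0$. So the nonzero map $\Delta^d\to M_\chi$ yields a splitting.

If $i\ge1$, then by Lemma 4 and (a) there is a non-split sequence
$$0\to\Delta^{n-i-1}\to T\to\Delta^{n-i}\to0.$$
By (F2) and (F4), the projective cover $P$ of $\Delta^{n-i}$ is an extension with the same end terms. A map $P\to T$ lifting the identity of $\Delta^{n-i}$ restricts to a scalar on $\Delta^{n-i-1}$. This scalar is nonzero because $T$ does not split. So $T\cong P$ is projective, and $M_\chi\cong X^+\oplus T$.

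It remains to see that $X^+$ is indecomposable. If $x_0<a_{i-1}$, then $X^+=\Delta^i$. Otherwise $M_\chi$ is self-dual, and the two members of $X^+$ are linked by (F3) and (R2).

**(c) $n$ is odd and $x_0>a_{i-1}$.** The module is self-dual, and its members have degrees $i-1,\ i,\ d-i,\ d-i+1$. By (R2) and (F3), the member of degree $i-1$ is linked to every member of degree $i$. By (R2) and (F5), it is also linked to the member of degree $d-i+1$. This covers all four members if $i=\ell$. If $i<\ell$, the members of degrees $d-i$ and $d-i+1$ are linked by (a) and (R1).

**(d) $n$ is odd, $i<\ell$ and $x_0\in J_i$.** The members have degrees $i$, $d-i$ and, if $i\geq1$, $d-i+1$. The last two are linked by (a) and (R1). So if $M_\chi$ were decomposable, it would be $\Delta^i\oplus(M_\chi/\Delta^i)$.

The module $\Delta^{d-i}$ embeds in the second summand, and it maps nontrivially to the first by (F5). This gives multiplicity at least two. Since $\deg x=i\ne\ell$, that contradicts Theorem 1.

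**(e) $n$ is odd, $i=\ell$ and $x_0\in J_\ell$.** The members are $y^\pm$, of degree $\ell$, and one parameter $y''$ of degree $\ell+1$. Suppose $M_\chi$ is decomposable. Then some nonzero summand has its flag inside $\{y^+,y^-\}$. After relabelling, $L'(y^+)$ is a quotient of $M_\chi$.

Let $T$ be the self-dual component obtained by raising $x_0$ above $a_{\ell-1}$. It surjects onto $M_\chi$ by Lemma 4. By duality, $L'(y^+)$ embeds in $T$. By (4), $\operatorname{Hom}(\Delta(y^+),T)$ is one-dimensional. Hence the map $\delta:\Delta(y^+)\to\Delta^{\ell-1}\subset T$ factors through $L'(y^+)$.

This map therefore kills the image of $\delta:\Delta(y'')\to\Delta(y^+)$. So the kernel of $\Delta^\ell\to\Delta^{\ell-1}$ contains a copy of $E_{y''}$ lying inside $\Delta(y^+)$. But by (F3) this kernel is the image of $\Delta(y'')$. It contains $E_{y''}$ only once, and that copy has a nonzero component in $\Delta(y^-)$. This contradiction completes the proof. ∎
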